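\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\df}{\mathrm{d}}
\DeclareMathOperator{\arctanh}{arctanh}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The foliation by horizontal $H$-tubes]{A short proof of the foliation criterion for horizontal constant mean curvature tubes in $\E(\kappa,\tau)$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Manzano proved that the constant mean curvature tubes around a horizontal geodesic of $\E(\kappa,\tau)$ foliate the complement of one or two geodesics if and only if $(1-x_0^2)\kappa-4\tau^2\leq0$, where $x_0\arctanh(x_0)=1$. We give a short self-contained proof. The profile curves of the tubes are the images of concentric circles under a single planar map, and the criterion can be read off from the Jacobian of this map. We also decide when the foliation is smooth across its minimal leaf, and recover the invariance of the family of tubes under Daniel's sister correspondence.
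\end{abstract}

\maketitle

\section{Introduction}

The round cylinders about a line of $\R^3$ have constant mean curvature and foliate the complement of the line. In the homogeneous spaces $\E(\kappa,\tau)$ with $\kappa\neq4\tau^2$ there is no continuous group of rotations about a horizontal geodesic $\Gamma$, but the cylinders still have counterparts. Whenever $4H^2+\kappa>0$, there is a surface $T_H$ of constant mean curvature $H$ (an $H$-surface) that surrounds $\Gamma$ and shares its symmetries. These \emph{horizontal $H$-tubes} appear in the work of Figueroa, Mercuri and Pedrosa~\cite{FMP} on the Heisenberg group, of Pedrosa~\cite{Pedrosa} and Onnis~\cite{Onnis} on product spaces, of Vr\v{z}ina~\cite{Vrzina} for $\kappa\leq0$, and of K\"ase~\cite{Kase} on screw-motion surfaces.

Manzano~\cite[Thm.~4.1]{Man} proved that the tubes form a foliation exactly when $(1-x_0^2)\kappa-4\tau^2\leq0$, where $x_0\approx0.833557$. The case of $\mathbb{H}^2\times\R$ had been settled by Manzano and Torralbo~\cite[Lem.~2.1]{MT22}, and K\"ase and Torralbo~\cite{KT} have since obtained foliation results for screw-motion tubes with $\kappa>0$. The proof in~\cite{Man} derives the mean curvature equation and integrates it in closed form three times, once for each sign of $\kappa$. It then shows that the profile curves are convex, locates the possible tangencies between two of them, and differentiates the closed formulas for their maximum height.

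Our aim is to prove the same theorem without this case-by-case integration, without convexity, and without the analysis of tangencies. In Section~\ref{sec:tubes} we will see that, for all $\kappa$ and $\tau$, the profile of $T_H$ is the image of the circle of radius $\frac{1}{2H}$ under a map $F(x,y)=(x,g(x,y))$ that does not depend on $H$. The question is then whether $g$ increases with $y$. In Section~\ref{sec:foliation}, one integration by parts shows that $g_y>0$ if $\kappa\leq4\tau^2$. Otherwise, a substitution shows that $g_y$ is a positive multiple of $1-z\arctanh(z)$, where $z^2$ ranges over $[0,1-\frac{4\tau^2}{\kappa})$. Both directions of Theorem~\ref{thm:foliation} follow from this.

No result of~\cite{Man} will be used, but several of its ideas will: the coordinates $(r,h)$, the auxiliary angle, the first integral that vanishes on the tubes, and the use of the maximum height to rule out a foliation. The form of the metric and the reduced mean curvature equation are also known, see~\cite{Kase} and, for a version that covers all the cases needed here, Reis~\cite[Thm.~1.2 and Lem.~2.1]{Reis}. What we add is the map $F$ and the formula for its Jacobian at every point (Lemma~\ref{lem:jacobian}). On the line $x=0$, this formula reduces to the derivative of the maximum height found in~\cite{Man}.

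There are two by-products, neither of which is needed for the main proof. Remark~\ref{rmk:regularity} shows that the foliation is smooth except in the borderline Berger spheres, where it is only topological along the minimal leaf. In Section~\ref{sec:sister}, the same equations show directly that the sister surfaces of a tube are tubes, which is the first assertion of~\cite[Thm.~5.5]{Man}.

\section{Preliminaries}\label{sec:preliminaries}

Up to isometry, $\E(\kappa,\tau)$ is the only complete simply connected $3$-manifold with a Riemannian submersion onto the space form $\M^2(\kappa)$ whose fibers are the orbits of a unit Killing field $\xi$, and such that the differential of the $1$-form dual to $\xi$ is $-2\tau$ times the area form of the base, see~\cite{Dan,Man14}. All its horizontal geodesics are congruent. The sign of $\tau$ only reflects a choice of orientation, so we take $\tau\geq0$ until Section~\ref{sec:sister}.

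Let $s(r)$ and $c(r)$ solve $s'=c$, $c'=-\kappa s$ with $s(0)=0$, $c(0)=1$, and let $I$ be the largest interval about $0$ on which $c>0$. On $\R\times I\times\R$, with positively oriented coordinates $(t,r,h)$, consider the metric
\begin{equation}\label{eqn:metric}
c^2\,\df t^2+\df r^2+(\df h+2\tau s\,\df t)^2.
\end{equation}
The first two terms give $\M^2(\kappa)$ in Fermi coordinates about a geodesic, $\xi=\partial_h$ is a unit Killing field, and $\df(\df h+2\tau s\,\df t)=-2\tau c\,\df t\wedge\df r$. Hence~\eqref{eqn:metric} is a global model of $\E(\kappa,\tau)$ if $\kappa\leq0$. If $\kappa>0$, it covers the complement of the fibers over two poles of $\M^2(\kappa)$. We take $\Gamma=\{r=h=0\}$. This geodesic is preserved by the flow of $\partial_t$, which consists of the \emph{translations} along $\Gamma$, and by the axial symmetries
\[\sigma_1(t,r,h)=(-t,-r,h),\qquad\sigma_2(t,r,h)=(-t,r,-h).\]
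A surface invariant by translations is determined by its \emph{profile} curve in the space of orbits. We will write
\[x=\frac{s}{c},\qquad w=\sqrt{1+4\tau^2x^2},\qquad\delta=\kappa-4\tau^2.\]
Note that $\frac{\df x}{\df r}=c^{-2}=1+\kappa x^2$, so $x$ can replace $r$ as a coordinate. If $\kappa\leq0$ or $\tau=0$, the orbit space is $\{(x,h)\in\R^2:1+\kappa x^2>0\}$.

If $\kappa,\tau>0$, then $\E(\kappa,\tau)$ is a Berger sphere, that is, the unit sphere of $\C^2$ with the metric $\frac4\kappa(|\df p|^2-\omega^2)+\frac{16\tau^2}{\kappa^2}\omega^2$, where $\omega=\operatorname{Im}(\bar p_1\df p_1+\bar p_2\df p_2)$, see~\cite[\S2]{Tor12}. Our coordinates are given by
\[(p_1,p_2)=e^{i\kappa h/4\tau}\left(\sin(\tfrac{\sqrt\kappa}{2}r+\tfrac\pi4)\,e^{i\sqrt\kappa t/2},\ \cos(\tfrac{\sqrt\kappa}{2}r+\tfrac\pi4)\,e^{-i\sqrt\kappa t/2}\right),\]
for then $\omega=\frac{\kappa}{4\tau}(\df h+2\tau s\,\df t)$ and $|\df p|^2-\omega^2=\frac\kappa4(c^2\df t^2+\df r^2)$. The orbits of the translations are therefore the fibers of the Hopf map
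\[\Pi(p_1,p_2)=(2p_1p_2,|p_1|^2-|p_2|^2)=\left(\cos(\sqrt\kappa r)\,e^{i\kappa h/2\tau},\,\sin(\sqrt\kappa r)\right).\]
Thus the orbit space is the sphere $\mathbb{S}^2\subset\C\times\R$, with latitude $\sqrt\kappa r$ and longitude $\frac{\kappa h}{2\tau}$. The strip
\[U=\{(x,h)\in\R^2:|h|<\tfrac{\pi\tau}{\kappa}\}\]
is the open hemisphere centered at $\Pi(\Gamma)$. The vertical translation $V$ of length $\frac{2\pi\tau}{\kappa}$ acts on $\mathbb{S}^2$ as the half-turn about the polar axis. It takes $U$ to the opposite hemisphere, whose center represents the horizontal geodesic $\Gamma'=V(\Gamma)$.

\section{Horizontal $H$-tubes and concentric circles}\label{sec:tubes}

On the domain $D=\{(x,y)\in\R^2:1+\kappa(x^2+y^2)>0\}$, which is the whole plane or a disk, define the smooth function
\begin{equation}\label{eqn:g}
g(x,y)=\int_0^yf(x^2+y^2-\eta^2)\,\df\eta,\qquad\text{where }f(u)=\frac{\sqrt{1+4\tau^2u}}{1+\kappa u}.
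\end{equation}
Let $F$ send $(x,y)\in D$ to the point of the orbit space with coordinates $x$ and $h=g(x,y)$. The circle $C_R=\{x^2+y^2=R^2\}$ of radius $R=\frac1{2H}$ lies in $D$ precisely when $4H^2+\kappa>0$.

\begin{lemma}\label{lem:tubes}
Assume that $H>0$ and $4H^2+\kappa>0$, and let $R=\frac{1}{2H}$. Then $F(C_R)$ is the profile of an immersed $H$-surface $T_H$. It is the only complete connected $H$-surface invariant by the translations along $\Gamma$ and by $\sigma_1$ and $\sigma_2$, apart from $V(T_H)$ in Berger spheres.
\end{lemma}

\begin{proof}
The orthonormal frame $\{\frac1c\partial_t-2\tau x\,\partial_h,\partial_r,\partial_h\}$ shows that the gradients $\nabla r$ and $\nabla h$ are orthogonal and have lengths $1$ and $w$. Any regular profile can be parametrized so that
\begin{equation}\label{eqn:profile}
r'=-\sin\varphi,\qquad h'=w\cos\varphi
\end{equation}
for some function $\varphi$, and then $N=-\cos\varphi\,\nabla r-\frac1w\sin\varphi\,\nabla h$ is a unit normal to the surface. Extend $\varphi$ locally to a function of $(r,h)$. The components of $N$ do not depend on $t$ and the volume element is $c\,\df t\,\df r\,\df h$, so the mean curvature equation is
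\begin{equation}\label{eqn:H}
2H=-\Div N=\tfrac1c\,\partial_r(c\cos\varphi)+\partial_h(w\sin\varphi)=\varphi'-\kappa x\cos\varphi.
\end{equation}
The function $E=c\cos\varphi-2Hs$ then satisfies $E'=c\sin\varphi\,(2H+\kappa x\cos\varphi-\varphi')=0$. We can also write $E=-N(s)-2Hs$, where $s$ is smooth on all of $\E(\kappa,\tau)$, so $E$ is constant on a connected surface even if it crosses a polar fiber.

Now $\sigma_1$ changes the sign of $s$ and preserves the mean curvature vector, so invariance by $\sigma_1$ forces $E=0$. In view of~\eqref{eqn:H}, this gives
\begin{equation}\label{eqn:tube}
\cos\varphi=2Hx,\qquad\varphi'=2H(1+\kappa x^2).
\end{equation}
In particular $|x|\leq R$, so the surface avoids the polar fibers, and $\varphi'$ lies between two positive constants. Setting $y=R\sin\varphi$, the point $(x,y)$ runs around $C_R$ with $y'=x\varphi'=(1+\kappa x^2)\cos\varphi$. The second equation in~\eqref{eqn:profile} becomes
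\[h'=f(x^2)\,y'=f(R^2-y^2)\,y',\]
that is, $h=g(x,y)+h_0$ for a constant $h_0$. The profile has only one point with $x=R$, and it lies at height $h_0$. Invariance by $\sigma_2$ therefore forces $h_0=0$, or $h_0\in\frac{2\pi\tau}{\kappa}\mathbb{Z}$ in a Berger sphere.

Conversely, \eqref{eqn:tube} and $h=g(x,R\sin\varphi)$ define a solution of~\eqref{eqn:profile} and~\eqref{eqn:H}. It has both symmetries because $g$ is even in $x$ and odd in $y$.
\end{proof}

We complete the family as in~\cite{Man}. In a Berger sphere, $T_{-H}=V(T_H)$ for $H>0$, and $T_0$ is the torus $\Pi^{-1}(\partial U)$. In the other spaces $T_{-H}=T_H$, and in $\mathbb{S}^2(\kappa)\times\R$ the surface $T_0$ is the slice $h=0$. Both versions of $T_0$ have $\cos\varphi=0$, so they are minimal by~\eqref{eqn:H}.

\section{Embeddedness and foliation}\label{sec:foliation}

The Jacobian of $F$ in the coordinates $(x,h)$ is the partial derivative $g_y$, whose sign is given by the next lemma. We abbreviate $A=1+\kappa(x^2+y^2)$.

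\begin{lemma}\label{lem:jacobian}
If $\delta\leq0$, then $g_y>0$ on $D$. If $\delta>0$, then
\begin{equation}\label{eqn:jacobian}
g_y=\frac{w}{A}\bigl(1-z\arctanh(z)\bigr),\qquad\text{where }z=\frac yw\sqrt{\frac\delta A}.
\end{equation}
\end{lemma}

\begin{proof}
Put $u=x^2+y^2-\eta^2$, $P=1+\kappa u$ and $Q=1+4\tau^2u$, so that
\[f(u)=\frac{\sqrt Q}{P},\qquad A=P+\kappa\eta^2,\qquad\delta=\kappa Q-4\tau^2P.\]
These relations give
\[2Af'(u)+\kappa\,\partial_\eta\bigl(\eta f(u)\bigr)=2Pf'(u)+\kappa f(u)=\frac{4\tau^2}{\sqrt Q}-\frac{\kappa\sqrt Q}{P}=\frac{-\delta}{P\sqrt Q}.\]
We integrate this identity in $\eta$ and insert the result in $g_y=f(x^2)+2y\int_0^yf'(u)\,\df\eta$. Since $(A-\kappa y^2)f(x^2)=w$, we obtain
\begin{equation}\label{eqn:parts}
Ag_y=w-\delta y\int_0^y\frac{\df\eta}{P\sqrt Q},
\end{equation}
which is positive if $\delta\leq0$. If $\delta>0$, the variable $\zeta=\eta\sqrt{\delta/(AQ)}$ runs from $0$ to $z$, with
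\[\frac{\df\zeta}{\df\eta}=\sqrt{\frac\delta A}\,\frac{Q+4\tau^2\eta^2}{Q^{3/2}},\qquad1-\zeta^2=\frac{P\,(Q+4\tau^2\eta^2)}{AQ}.\]
Hence the integral in~\eqref{eqn:parts} equals $\frac{1}{\sqrt{\delta A}}\int_0^z\frac{\df\zeta}{1-\zeta^2}$, and~\eqref{eqn:jacobian} follows.
\end{proof}

By a foliation we mean a partition into embedded surfaces that is locally homeomorphic to the partition of $\R^3$ into parallel planes. Those below are smooth away from $T_0$, and Remark~\ref{rmk:regularity} describes their regularity along $T_0$.

\begin{theorem}[{Manzano~\cite[Thm.~4.1]{Man}}]\label{thm:foliation}
Let $x_0$ be the positive root of $x\arctanh(x)=1$. The tubes $T_H$, $4H^2+\kappa>0$, around a horizontal geodesic $\Gamma\subset\E(\kappa,\tau)$ are the leaves of a foliation if and only if
\begin{equation}\label{eqn:criterion}
(1-x_0^2)\kappa-4\tau^2\leq0.
\end{equation}
In that case the foliated set is
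\begin{enumerate}[label=\emph{(\alph*)}]
\item $\E(\kappa,\tau)-\Gamma$, if $\kappa\leq0$;
\item $\E(\kappa,\tau)-(\Gamma\cup\Gamma')$, if $\kappa>0$. Here $\Gamma'$ is the vertical translate of $\Gamma$ by $\frac{2\pi\tau}{\kappa}$, and $H$ takes all real values.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition~\eqref{eqn:criterion} reads $\delta\leq x_0^2\kappa$, and it holds whenever $\delta\leq0$. If $\delta>0$, then $\kappa>0$ and $g_y$ has the sign of $x_0^2-z^2$ by~\eqref{eqn:jacobian}. Moreover,
\[z^2=\frac{\delta y^2}{(1+4\tau^2x^2)(1+\kappa x^2+\kappa y^2)}<\frac\delta\kappa,\qquad\lim_{y\to\infty}z(0,y)^2=\frac\delta\kappa.\]

Suppose that~\eqref{eqn:criterion} fails. Then $g_y(0,y)$ is positive for small $y$ and negative for large $y$, so $g(0,R_1)=g(0,R_2)$ for some $0<R_1<R_2$. The tubes with profiles $F(C_{R_1})$ and $F(C_{R_2})$ intersect. They are different, because the maximum of $x$ on $F(C_R)$ is $R$. Thus there is no foliation.

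Suppose that~\eqref{eqn:criterion} holds. Then $g_y>0$ on all of $D$, so $F$ is a local diffeomorphism that is increasing along each vertical line of $D$. Since $g$ is odd in $y$, its image is determined by the limit of $g$ at the upper end of each such line.

(a) If $\kappa\leq0$, then $g\geq\int_0^y(A+|\kappa|\eta^2)^{-1}\df\eta$ for $y>0$. This bound tends to $+\infty$ at the upper end: it equals $y$ if $\kappa=0$, whereas $A\to0$ if $\kappa<0$. Hence $F$ is a diffeomorphism from $D$ onto the orbit space. In other words, $(t,x,y)\in\R\times D$ are global coordinates of $\E(\kappa,\tau)$ in which $\Gamma$ is the $t$-axis and the tubes are the round cylinders about it.

(b) If $\kappa>0$, then $\tau>0$ by~\eqref{eqn:criterion}. With $R^2=x^2+y^2$ and $\eta=R\sin\phi$, we have
\[g(x,y)=\int_0^{\arcsin(y/R)}R\cos\phi\;f(R^2\cos^2\phi)\,\df\phi.\]
The function $\rho f(\rho^2)$ is bounded and tends to $\frac{2\tau}{\kappa}$ as $\rho\to+\infty$, so $g(x,y)\to\frac{\pi\tau}{\kappa}$ as $y\to+\infty$ by dominated convergence. Hence $F$ is a diffeomorphism from $\R^2$ onto the hemisphere $U$. The tubes with $H>0$ therefore foliate $\Pi^{-1}(U)-\Gamma$, those with $H<0$ foliate its image by $V$, and what remains of $\E(\kappa,\tau)-(\Gamma\cup\Gamma')$ is exactly $T_0$.

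Finally, we check that this partition is also locally trivial along $T_0$. Let $F_*:\R^2\to U\subset\mathbb{S}^2$ be the map $F$ of the round sphere $\E(\kappa,\frac12\sqrt\kappa)$. By~\eqref{eqn:g}, the point $F_*(x,y)$ has longitude $\arcsin(y\sqrt{\kappa/A})$, so its first Cartesian coordinate is $A^{-1/2}$ and the curves $F_*(C_R)$ are round circles. The homeomorphism $F\circ F_*^{-1}$ of $U$ maps each arc of constant latitude increasingly onto itself, so it extends continuously by the identity to $\partial U$. Conjugating by $V$ on the opposite hemisphere, we get a homeomorphism of $\mathbb{S}^2$ that takes the round circles centered at $\Pi(\Gamma)$ to the profiles of the tubes $T_H$, $H\in\R$.
\end{proof}

\begin{remark}\label{rmk:regularity}
In case (b), the foliation is smooth along $T_0$ if and only if the inequality~\eqref{eqn:criterion} is strict. To see this, note that the translations act on the Berger sphere as a free circle action, so the profiles solve a regular second-order \textsc{ode} on $\mathbb{S}^2$ with parameter $H$. They pass through $(2H,\sqrt\kappa)/\sqrt{4H^2+\kappa}$ in the direction $(i,0)$. Hence they depend smoothly on $H\in\R$, and their variation at $H=0$ is transverse to $\partial U$ at the north pole and, by symmetry, at the south pole. At the other points we fix $x$ and take $y=\sqrt{R^2-x^2}$, so the variation is
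\[\lim_{H\to0^+}\frac{\partial h}{\partial H}=-\lim_{y\to\infty}\frac{2R^3}{y}\,g_y=-\frac2\kappa\lim_{y\to\infty}Ag_y.\]
The last limit is at least $w$ if $\delta\leq0$, by~\eqref{eqn:parts}. If $\delta>0$, it equals $w(1-z\arctanh(z))$ with $z=\frac1w\sqrt{\delta/\kappa}$. When~\eqref{eqn:criterion} is strict it never vanishes, and the foliation is smooth. In the case of equality it vanishes only at $x=0$. The holonomy from the transversal $x=0$ to the transversal $x=1$ is then not Lipschitz at $T_0$, so the foliation is not of class $\mathcal C^1$.
\end{remark}

\section{Sister $H$-tubes}\label{sec:sister}

We now allow $\tau$ and $H$ to have any sign. Given a surface with unit normal $N$, let $S$ be its shape operator, $J=N\times\cdot$ its rotation by $\frac\pi2$, $\nu=\langle N,\xi\rangle$ and $T=\xi-\nu N$. We need the following results of Daniel~\cite{Dan}. These data satisfy
\begin{equation}\label{eqn:dnu}
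\df\nu(X)=-\langle SX-\tau JX,T\rangle,
\end{equation}
and together with the metric they determine the immersion up to an ambient isometry. If $\kappa-4\tau^2=\widetilde\kappa-4\widetilde\tau^2$ and $\tau+iH=e^{i\theta}(\widetilde\tau+i\widetilde H)$, then each simply connected $\widetilde H$-surface in $\E(\widetilde\kappa,\widetilde\tau)$ has a \emph{sister} $H$-surface in $\E(\kappa,\tau)$. The sister has the same metric, $J$ and $\nu$, and has $T=e^{\theta J}\widetilde T$. Observe that $\delta$, $\mu=|\tau+iH|$ and $4H^2+\kappa=4\mu^2+\delta$ are the same for both surfaces.

The tubes of the Heisenberg group were already considered in this context in~\cite[Ex.~5.11]{Dan}. The proof below uses orthogonal coordinates adapted to the orbits, as in the classical treatment of helicoidal $H$-surfaces in $\R^3$ by do Carmo and Dajczer~\cite{dCD}.

\begin{theorem}[{Manzano~\cite[Thm.~5.5]{Man}}]
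Every sister of the universal cover of a horizontal tube is the universal cover of a horizontal tube.
\end{theorem}

\begin{proof}
If $\mu=0$, the tube is a slice, which is its own sister. Let $\mu>0$. Every tube satisfies~\eqref{eqn:profile} with $\cos\varphi=2Hx$, away from the polar fibers if $H=0$. With $e=\frac{1}{cw}\partial_t$, the frame $\{e,\nabla r,\frac1w\nabla h\}$ is positive and orthonormal. In this frame
\[\xi=\tfrac1w(2\tau x,0,1),\qquad N=(0,-\cos\varphi,-\sin\varphi),\qquad Je=(0,-\sin\varphi,\cos\varphi).\]
Hence $\nu=-\frac1w\sin\varphi$ and $T=\frac{2x}{w}(\tau e+HJe)$. As $|T|^2+\nu^2=1$, there is an angle $\psi$ with $\cos\psi=\frac{2\mu x}{w}$ and $\sin\psi=\frac1w\sin\varphi$. Differentiating the first of these equalities gives $\psi'=2\mu m$, where
\[m=\frac{1}{c^2w^2}=\frac{1+\kappa x^2}{1+4\tau^2x^2}=1+\frac{\delta}{4\mu^2}\cos^2\psi.\]
The form $\df t+2\tau sm\,\df h$ is closed on the surface, and we let $v$ be a primitive. Completing the square in~\eqref{eqn:metric}, the induced metric becomes $\frac1m\df v^2+\frac{1}{4\mu^2m^2}\df\psi^2$, with
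\[e=\sqrt m\,\partial_v,\qquad Je=2\mu m\,\partial_\psi,\qquad\nu=-\sin\psi,\qquad T=\frac{\cos\psi}{\mu}(\tau e+HJe).\]
In the coordinates $(v,\psi)$, the metric, $J$ and $\nu$ depend only on $\delta$ and $\mu$, while multiplying $\tau+iH$ by $e^{i\theta}$ rotates $T$ by $\theta$. So the sister of the $\widetilde H$-tube of $\E(\widetilde\kappa,\widetilde\tau)$ and the $H$-tube of $\E(\kappa,\tau)$ have the same metric, $J$, $\nu$ and $T$. By~\eqref{eqn:dnu} they have the same $ST$. Since $S$ is symmetric with trace $2H$ and $T\neq0$ on a dense set, they have the same $S$. They are thus congruent on an open set, and everywhere by analyticity.
\end{proof}

The isometry between the universal covers does not descend to the tubes in general. The orbits have period $\frac{4\pi}{\sqrt\kappa}$ in $v$ in a Berger sphere and never close if $\kappa\leq0$, and $\kappa=\delta+4\tau^2$ changes with $\theta$.

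\end{document}
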